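\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\reg}{\mathrm{reg}}

\title{Classical Superintegrable Systems in an Axially Symmetric\\ Magnetic Field with Integrals of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the maximally superintegrable motions of a classical charged particle in a static, axially symmetric electromagnetic field in three dimensions. The integrals may be polynomials of any order in the momenta, and no separation of variables is assumed. There are exactly six families. In five of them the magnetic field is the sum of a uniform field and a monopole. The sixth has a toroidal field and appears to be new. It extends to maximally superintegrable systems that have no first-order integral at all. The proof shows that the fields are algebraic, and then uses closed paths on complex trajectories to locate their singularities and bound their growth.
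\end{abstract}

\section{Introduction}

This paper concerns a charged particle in a static electromagnetic field that has an axis of symmetry. In three dimensions such a system is \emph{maximally superintegrable} if it has five functionally independent integrals of motion. As usual, the integrals must be polynomial in the momenta. We put no bound on their order.

The systematic search for superintegrable systems with magnetic fields began in the plane \cite{DGRW,BW}, where it continues \cite{EM}. In space it has been organized by the leading terms of a pair of commuting second-order integrals: Cartesian \cite{MSW15,MS17,MS20}, spherical \cite{MSW18}, cylindrical \cite{FSW}, and rotational parabolic or spheroidal \cite{BS,BKS}. Marchesiello and \v{S}nobl \cite{MS20} completed the list of quadratically superintegrable systems that separate in Cartesian coordinates. They found maximal superintegrability to be rare at second order, and asked for tools that reach higher orders. The closest work on axial symmetry is that of Bertrand, Kub\r{u} and \v{S}nobl \cite{BKS}. They treat first-order and selected second-order additional integrals, and obtain two infinite families with uniform field.

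The higher-order examples in \cite{MS18,MS20,BKS} come from reductions to known scalar systems. The determining equations grow so quickly with the order that a direct search is considered out of reach \cite{HS}. For axially symmetric fields we know of no complete list even at second order.

We avoid the determining equations altogether. We show that the complex trajectories are algebraic curves. A closed path on one of them survives under perturbation, and this gives conditions on the fields in which the order of the integrals does not appear. The use of complex trajectories goes back to Ziglin \cite{Zig}, and the use of circular orbits to Bertrand \cite{Ber}.

The Hamiltonian and the equations of motion are
\begin{equation}\label{H}
H=\tfrac12\vec v^{\,2}+W(\vec x),\qquad \vec v=\vec p+\vec A(\vec x),\qquad \dot{\vec v}=\vec B\times\vec v-\nabla W,\qquad \vec B=\nabla\times\vec A .
\end{equation}
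We use cylindrical coordinates $\rho,\phi,z=x_3$, and write $r=|\vec x|$ and $l_3=x_1p_2-x_2p_1$. We assume that $\vec B$, $W$ and the coefficients of the integrals are real analytic on a domain invariant under rotations about the $z$-axis. The domain need not meet the axis. The fields $\vec B$ and $W$ are invariant under these rotations, so
\[
\vec B=\nabla\psi\times\nabla\phi+b\,\vec e_3\times\vec x ,
\]
where $\psi$ and $b$ depend on $\rho$ and $z$, and $\kappa=\rho^2\dot\phi-\psi$ is an integral. The monopole $\vec B=g\vec x/r^3$ enters through
\[
H_g=\frac12\Big(\vec p-g\frac zr\nabla\phi\Big)^2+\frac{g^2}{2r^2}.
\]

\begin{Theorem}\label{main}
The system \eqref{H} is maximally superintegrable if and only if, up to a gauge transformation, a translation or reflection of $z$ and an additive constant, $H$ is one of the following.
\begin{enumerate}
\item[(a)] $\frac12\vec p^{\,2}+\Omega l_3+\frac12\omega^2\rho^2+V(z)$, where $\omega\ne0$, $\Omega/\omega\in\Q$, and
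$\omega z=\mathrm{const}+\sum_j n_j\sqrt{2(V-e_j)}$ with $n_j\in\Q$.
\item[(b)] $\frac12\vec p^{\,2}+V(z)$, where $V$ is constant or $z=R(V)+\sum_{j}\sum_{k\ge0}c_{jk}(V-e_j)^{-k-1/2}$ with $R$ a polynomial.
\item[(c)] $\frac12\vec p^{\,2}-\alpha/r+c/z^2$.
\item[(d)] $H_g-\alpha/r$.
\item[(e)] $H_g+\frac12\omega^2r^2+\Omega l_3$, where $\omega\neq0$ and $\Omega/\omega\in\Q$.
\item[(f)] $\frac12\vec p^{\,2}+z^{-2/3}\big(\gamma(x_1p_1+x_2p_2)+c\big)-\frac98\lambda^2z^{2/3}$, where $\gamma\ne0$ and $\lambda/\gamma\in\Q\setminus\{0,\pm2\}$.
\end{enumerate}
All sums are finite. The constants may be complex as long as $H$ is real.
\end{Theorem}

Families (a)--(e) are known or are built from known ingredients, as recalled in Section~\ref{known}. The new statements are that the list is complete and that (f) belongs to it.

Sections~\ref{new} and~\ref{known} construct the integrals. Section~\ref{tools} sets up the method, and Section~\ref{nec} derives necessary conditions that split the problem into two cases. These are solved in Sections~\ref{caseI} and~\ref{caseII}, and Section~\ref{concl} lists the resulting fields. Four longer arguments are deferred to the appendices.

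\section{A maximally superintegrable family with non-uniform field}\label{new}

We treat (f) in a form that need not be axially symmetric:
\begin{equation}\label{Hnew}
H=\tfrac12\vec p^{\,2}+z^{-2/3}(\gamma_1x_1p_1+\gamma_2x_2p_2+c)-\tfrac98\lambda^2z^{2/3},\qquad z>0 .
\end{equation}
The power $z^{-2/3}$ also occurs in the nonseparable planar potential of Post and Winternitz \cite{PW}. Here it multiplies a vector potential.

Put $s=z^{2/3}$, and let a prime denote $d/d\tau=s\,d/dt$. Hamilton's equations give
\begin{equation}\label{lin}
p_j'=-\gamma_jp_j,\qquad x_j'=\gamma_jx_j+sp_j\quad(j=1,2),\qquad s''=\lambda^2s+\tfrac49H-\tfrac29\big(p_1^2+p_2^2\big).
\end{equation}
Assume that $\lambda$, $\gamma_1$, $\gamma_2$, $\gamma_1+\gamma_2$ and $\lambda^2-4\gamma_j^2$ are nonzero. Define
\[
s_0=-\frac{4H}{9\lambda^2},\qquad s_j=\frac{2p_j^2}{9(\lambda^2-4\gamma_j^2)},\qquad u=s-s_0-s_1-s_2,\qquad s_\pm=\frac12\Big(u\pm\frac{u'}\lambda\Big).
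\]
Then $s=\sum_ks_k$ and $s_k'=\mu_ks_k$, where $\mu_0=0$, $\mu_j=-2\gamma_j$ and $\mu_\pm=\pm\lambda$. Consequently
\[
\xi_j=x_j-p_j\sum_k\frac{s_k}{\mu_k-2\gamma_j}\qquad\text{satisfies}\qquad \xi_j'=\gamma_j\xi_j .
\]
The seven functions $s_0,s_\pm,p_j,\xi_j$ are polynomial in the momenta and determine the point of phase space. The flow multiplies each of them by an exponential, and rates of both signs occur. If the rates are commensurable, the monomials of total rate zero are integrals that separate generic orbits. Five of them are therefore independent.

The field $\vec B=\frac23z^{-5/3}(\gamma_2x_2,-\gamma_1x_1,0)$ is singular on the plane $z=0$ and vanishes on the $z$-axis. Its only possible continuous Euclidean symmetry is rotation about that axis, which requires $\gamma_1=\gamma_2$. This proves the following.

\begin{Proposition}\label{pnew}
Under the above assumptions, \eqref{Hnew} is maximally superintegrable whenever $\gamma_1/\lambda$ and $\gamma_2/\lambda$ are rational. If $\gamma_1\neq\gamma_2$, it has no first-order integral.
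\end{Proposition}

Orthogonal separation in a nonzero magnetic field requires a first-order integral \cite{BCR,MS20}. So the systems with $\gamma_1\ne\gamma_2$ are not orthogonally separable.

\section{Systems with a uniform field or a monopole}\label{known}

The potentials $V$ in (a) and (b) are the one-dimensional systems of ladder and Heisenberg type; see \cite{Mar,GKNN,GT,MSaW}.

In (a), put $w_j=\sqrt{2(V-e_j)}$. The function $p_3\pm iw_j$ has logarithmic time derivative $\pm i\,dw_j/dz$. Products of these factors thus give polynomials that evolve as $e^{\pm iN\omega t}$ for some integer $N$. The transverse motion is linear, with frequencies $\pm\omega\pm\Omega$. Monomials of total frequency zero, together with $\frac12p_3^2+V$, give five independent integrals. The two infinite families of \cite{BKS} are of this kind.

In (b), put $h=\frac12p_3^2+V$. The time $t=\int dz/p_3$ is a polynomial in $p_3$ divided by a polynomial in $h$. Clearing the denominator in $x_j-p_jt$ gives two integrals besides $p_1$, $p_2$ and $h$.

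System (c) is in the list of Evans \cite{Ev}, and (d) is the system of Zwanziger, McIntosh and Cisneros \cite{Zw,MC}.

System (e) is the monopole oscillator $H_0=H_g+\frac12\omega^2r^2$ of \cite{LMV}, seen from a rotating frame as in \cite{BKS}. The flow of $H_0$ conserves $\vec J=\vec x\times\vec v+g\vec x/r$, and $J_3=l_3$. With a prime denoting $r^2d/dt$ along this flow, the functions $Y=J^2z/r-gJ_3$ and $Z=J^2/r^2-H_0$ satisfy $Y''=-J^2Y$ and $Z''=-4J^2Z$. Hence
\[
H_0,\qquad J^2,\qquad J_3,\qquad (J^2Y^2-Y'^2)Z+YY'Z'
\]
are independent, rotation invariant integrals. The last one measures the relative phase of $Y$ and $Z$. Under the flow of (e), $J_1+iJ_2$ and $H_0-\omega^2r^2\pm i\omega\,\vec x\cdot\vec p$ have frequencies $\Omega$ and $\pm2\omega$. A suitable monomial in them is a fifth integral.

This proves the ``if'' part of Theorem~\ref{main}.

\section{Integrals of arbitrary order}\label{tools}

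\subsection{Complex trajectories and degenerations}

The following result is proved in Appendix~\ref{appA}.

\begin{Proposition}\label{alg}
If \eqref{H} is maximally superintegrable, then $\vec B$, $W$, $\psi$ and the coefficients of all polynomial integrals are algebraic functions of $\vec x$.
\end{Proposition}

From now on all variables are complex. A vector field in $d$ variables with algebraic coefficients is \emph{algebraically integrable} if it has $d-1$ independent algebraic integrals. Equivalently, its generic orbit is an algebraic curve. Except in Section~\ref{tor}, where reality is used, we need only that \eqref{H} is axially symmetric and algebraically integrable, with $\vec B$, $W$, $\psi$ algebraic. It suffices to identify one branch of the fields, since analytic continuation preserves the families of Theorem~\ref{main}.

A \emph{loop} is a closed path on an orbit. Its \emph{period} is $T=\oint dt$ and its \emph{action} is $S=\oint\vec p\cdot d\vec x$. A loop on a generic orbit deforms to all nearby orbits. In such a family $dS=T\,dH$, which is the classical period--energy relation. Therefore
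\begin{equation}\label{SH}
\text{$S$ and $T$ depend on $H$ only.}
\end{equation}
At fixed energy the action is stationary on loops. So if a loop survives a perturbation of the fields, its action changes by
\begin{equation}\label{var}
\delta S=-\oint\big(\delta\vec A\cdot d\vec x+\delta W\,dt\big)
\end{equation}
up to terms of second order. A loop inside which the flow is holomorphic has action zero.

A \emph{degeneration} is an algebraic change of variables and rescaling of time, depending on a parameter $\e$, after which a branch of the vector field is a power series in a root of $\e$ with constant term $X_0\ne0$. We specify it by the orders of the variables, writing for instance $\rho\sim\e$. A variable is \emph{frozen} if $X_0$ annihilates it.

\begin{Lemma}\label{deg}
In a degeneration of an algebraically integrable field, $X_0$ is algebraically integrable. Some multiple of each loop on a generic orbit of $X_0$ deforms to a loop for small $\e$.
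\end{Lemma}

\begin{proof}
The coefficients of the minimal polynomial of an algebraic integral are integrals. So we may take $d-1$ independent integrals that are rational in the variables, the root of $\e$ and the coefficients of the field. Normalize them to have order zero in $\e$.

If their leading coefficients are dependent, these satisfy a polynomial relation $R=0$ of minimal degree. Replace a suitable one of the integrals by $R$ evaluated on them, and normalize again. This lowers the order in $\e$ of the wedge product of their differentials. After finitely many steps the leading coefficients are independent. This is Ziglin's procedure \cite{Zig}.

A multiple of the loop lifts to a cover on which all the coefficients are single valued. Near the lift, the level curves of the integrals are smooth and depend analytically on the root of $\e$.
\end{proof}

\subsection{One-dimensional motion}

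Let $\N=\{0,1,2,\dots\}$. Consider the figure-eight path that goes around the two roots of $t^2+h$ in opposite directions. Every power of $t^2+h$ is single valued along it. Put
\[
I(\mu,m)=\oint t^m(t^2+h)^\mu\,dt .
\]
This vanishes for odd $m$. For even $m$ it is a Beta integral:
\begin{equation}\label{beta}
I(\mu,m)=C\,\frac{h^{\mu+(m+1)/2}}{\Gamma(-\mu)\,\Gamma\big(\mu+\frac{m+3}2\big)},\qquad C=C(\mu,m)\ne0 .
\end{equation}
Integration by parts gives
\begin{equation}\label{rec}
I(\mu+1,m)=\frac{2\mu+2}{2\mu+m+3}\,h\,I(\mu,m),\qquad I(\mu,2)=-\frac{h}{2\mu+3}\,I(\mu,0).
\end{equation}

Let $U(z)$ be a nonconstant algebraic function. At a point of its Riemann surface, expand $z=\sum c_\mu(U-e)^\mu$ with $c_\mu\ne0$. At a pole of $U$ we take $e=0$ and use descending powers. On the curve $\frac12p^2+U=e+h$, the figure-eight in the $p$-plane has action $-\oint z\,dp$. By \eqref{beta}, the term $c_\mu$ contributes a multiple of $h^{\mu+1/2}$, which is zero only for $\mu\in\N\cup(-\frac32-\N)$. Since $T=dS/dh$, we obtain the following.

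\begin{Lemma}\label{oneD}
For the motion in the potential $U$, the exponents $\mu$ lie
\begin{enumerate}
\item[(i)] in $\N\cup(-\frac32-\N)$ if all actions vanish;
\item[(ii)] in $\N\cup(-\frac12-\N)$ if all periods vanish;
\item[(iii)] in $\N\cup(\frac12-\N)$ if all periods are independent of the energy.
\end{enumerate}
\end{Lemma}

\begin{Corollary}\label{trap}
Suppose that in a degeneration one coordinate moves in a potential $U$ depending on frozen parameters. Suppose also that, for some frozen variable $y$, the leading term of $\dot y$ is a nonzero constant along generic limit orbits. Then all periods of $U$ vanish, and $U$ has no critical point.
\end{Corollary}

\begin{proof}
On the deformed loops $\oint\dot y\,dt=0$, so $T=0$ in the limit. A critical point would give an exponent $1/k$ with $k\ge2$.
\end{proof}

\subsection{High energy}

Put $2H=\e^{-2}$ and rescale time by $\e$. The limit is free motion on the lines $\vec x=\vec x_0+t\vec v$ with $\vec v^{\,2}=1$. The first correction is $\e\vec\xi$, where $\ddot{\vec\xi}=\vec B\times\vec v$. Take a loop on a line along which the fields are single valued. The deformed loop is closed, so
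\begin{equation}\label{X1}
\oint\vec B\times\vec v\,dt=0,\qquad \oint t\,\vec B\times\vec v\,dt=0 .
\end{equation}
By stationarity, its action is
\begin{equation}\label{X2}
S=-\oint\vec A\cdot d\vec x+\e\oint\Big(\tfrac12\,\vec\xi\cdot(\vec B\times\vec v)-W\Big)dt+O(\e^2).
\end{equation}
By \eqref{SH}, each coefficient of this expansion is independent of the line.

\section{Necessary conditions for maximal superintegrability}\label{nec}

\subsection{Singular surfaces}

Call an irreducible surface \emph{singular} if some branch of $\vec B$ or $W$ fails to be holomorphic at its generic point. Such a surface is given by an equation in $z$ and $\rho^2$. Its normal is isotropic only for $\rho^2=0$ and for the \emph{null cones} $\rho^2+(z-z_0)^2=0$. Among the remaining surfaces, only the planes $z=\mathrm{const}$ have zero second fundamental form.

\medskip\noindent\textbf{Curved surfaces.} Suppose that a singular surface has non-isotropic normal $\vec n$ and second fundamental form $\mathrm{II}\ne0$. Let $s$ be the distance from it. On a generic nearly tangent line, $s=h+at^2+O(t^3)$ with $a\ne0$. We use the figure-eight around the two zeros of $s$.

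Let $\mu$ be the least exponent of $s$ in $\vec B$ that is not in $\N$. By \eqref{X1}, $I(\mu,0)=0$, so $\mu<0$. If $\vec B$ is holomorphic, \eqref{X2} shows that $\oint W\,dt$ is constant, and the least such exponent in $W$ is negative. In either case there is a pole.

Take $s\sim\e$. Let the tangential velocity $\vec v_T$ have the order $k$ of $\max(|\vec B|,|\partial_sW|^{1/2})$, and take $t\sim\sqrt\e/k$. In this time the tangential position changes by $O(\sqrt\e)$, and $\vec v_T$ changes by a relative amount $O(\sqrt\e)$. Both are frozen, and the position drifts with velocity $\vec v_T$. The limit equation for $s$ consists of the leading terms of
\[
\ddot s=\mathrm{II}(\vec v_T,\vec v_T)+(\vec B\times\vec v_T)\cdot\vec n-\partial_sW .
\]
The leading pole of $\vec B$ is tangential, because $\nabla\cdot\vec B=0$. So the right side is a nonzero constant plus one or two distinct negative powers of $s$. It has a zero, contrary to Corollary~\ref{trap}.

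\medskip\noindent\textbf{The axis.} Write $\vec A=\psi\nabla\phi+\chi\vec e_3$, so that $b=-\rho^{-1}\partial_\rho\chi$. Use the lines $\vec x=(t,\sqrt h,z_0+qt)$, on which $\rho^2=t^2+h$. Consider the terms of order $q^0$ and $q^1$ in $\oint\vec A\cdot d\vec x$. They show that, at $q=0$, the quantity $\sqrt h\oint\psi\rho^{-2}dt$ is constant and $\oint\chi\,dt=0$. Differentiation in $h$ excludes a logarithm in $\chi$.

Now apply \eqref{beta}. After a constant is subtracted from $\psi$, each of $\psi/\rho^2$ and $\chi$ is either holomorphic in $\rho^2$ or has a pole of order at least three in $\rho$. If both are holomorphic, \eqref{X2} shows in the same way that $W$ is holomorphic or has a pole of odd order.

Suppose that there is a pole, or else that $W$ is constant on the axis and the particle is not free. Let $a_1,a_2,a_3$ be the orders in $\rho$ of $\psi$, $\rho\,\partial_\rho\chi$ and $\rho\,\partial_\rho W$. Put $n=\min(2a_1-2,\,2a_2-1,\,a_3)$. In the first case $n<0$ and $n\neq-2$. In the second case $n\ge2$. In both, $\partial_zW=O(\rho^n)$. Take
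\[
\rho\sim\e,\qquad v_1,v_2\sim\e^{n/2},\qquad v_3\sim\e^{(n-1)/2},\qquad t\sim\e^{1-n/2}.
\]
Then $z$ changes by $O(\sqrt\e)$, and $v_3$ changes by a relative amount $O(\e)$. Both are frozen, and $z$ drifts with velocity $v_3$. The radial potential is
\[
U=\frac{(\kappa+c_1\rho^{a_1})^2}{2\rho^2}+c_2v_3\rho^{a_2}+c_3\rho^{a_3},
\]
where $c_i\neq0$ exactly when the $i$th entry attains the minimum $n$.

For generic $\kappa$ and $v_3$ this potential has a critical point, contrary to Corollary~\ref{trap}. The only exception is $U=\kappa^2/(2\rho^2)+c_1\kappa$ with $c_1\ne0$. That limit is free motion seen from a rotating frame, whose orbits are not algebraic. We have proved the following.

\begin{Proposition}\label{sing}
The only possible singular surfaces are null cones and planes $z=\mathrm{const}$. If a branch of $W$ is constant along the axis, then $\vec B=0$ and $W$ is constant.
\end{Proposition}

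\subsection{Motion on the axis and homogeneous limits}

The axis is therefore invariant under the flow. Let $W_0(z)$ be the restriction to it of a branch of $W$. The next statement is the main global ingredient. It is proved in Appendix~\ref{appB}.

\begin{Proposition}\label{time}
Suppose that the Taylor coefficients of a branch of $\vec B$ and $W$ at the axis are rational in $z^{1/N}$. For generic $E$, every period of $dt=dz/p$ on the curve $\frac12p^2+W_0=E$ is $2\pi i$ times a rational linear combination of its residues.
\end{Proposition}

In particular, the periods vanish if $dt$ has no residues. They are independent of $E$ if the residues are.

A system is \emph{homogeneous of degree $e$} if $W$ has degree $e$ and $\vec B$ has degree $e/2-1$. Expand a branch of the fields at infinity or at a point of the axis, drop a constant from $W$, and keep the dominant terms in this grading. This is a degeneration, which we call a \emph{homogeneous limit}. The results above apply to it.

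\begin{Proposition}\label{hom}
For a nonzero homogeneous system of degree $e\ne0$, we have $W_0\not\equiv0$ and $2/e\in\mathbb Z$. If $e=-2$, then either $H=H_g$, or $\vec B=0$ and $W=c/z^2$.

Consequently every branch of every system satisfies, along generic rays, $\vec B=O(1)$ and $W=O(r^2)$ at infinity, and $\vec B,W=O(r^{-2})$ at the origin. The origin may be any point of the axis.
\end{Proposition}

\begin{proof}
By Proposition~\ref{sing}, $W_0=cz^e$ with $c\ne0$. The form $dz/\sqrt{E-cz^e}$ can have a residue only at infinity, and only if $1/e\in(\frac12+\N)\cup(-1-\N)$. Otherwise its periods vanish by Proposition~\ref{time}, and Lemma~\ref{oneD}(ii) applies to $\mu=1/e$. In both cases $2/e\in\mathbb Z$. Hence $|e|\le2$, which gives the bounds. The case $e=-2$ is treated in Appendix~\ref{appC}.
\end{proof}

We now distinguish \textbf{Case I}, in which some null cone is singular, from \textbf{Case II}, in which none is.

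\section{Maximal superintegrability in Case I}\label{caseI}

Put the vertex of the cone at the origin. Near a generic point of the cone, use the coordinates $z$ and $\sigma=r^2$. Partial derivatives in this section refer to these coordinates. Normalize a line by $\vec x_0\cdot\vec v=0$. Along it,
\[
\sigma=t^2+h,\qquad z=z_0+qt,\qquad \ell:=(\vec x_0\times\vec v)_3=\pm\sqrt{(1-q^2)h-z_0^2}.
\]
The parameters $z_0,q,h$ are independent, and both signs of $\ell$ occur. So if a quantity is independent of the line, its parts even and odd in $\ell$ are separately constant. All integrals below are over the figure-eight.

\subsection{The singular parts of the fields}

For a Puiseux series $F=\sum F_\mu(z)\sigma^\mu$ we have
\[
\oint F\,dt=\sum_{\mu,m}\frac{q^m}{m!}F_\mu^{(m)}(z_0)\,I(\mu,m).
\]
Distinct terms carry distinct monomials in $q$ and $h$. Suppose that the integral is constant. The terms with $m=0$ show that $\mu\in\N$ or $\mu=-k/2$ with $k$ odd and positive, and that $F_{-1/2}$ is constant. For $k\ge3$, the term with $m=k-1$ shows that $F_{-k/2}^{(k-1)}=0$. Thus
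\begin{equation}\label{multi}
F=F^{\reg}+\frac cr+\sum_{k\ge3\ \mathrm{odd}}\ \sum_{j\le k-2}c_{jk}\frac{z^j}{r^k},
\end{equation}
where $F^\reg$ is holomorphic and the sum is finite. If the constant is zero, then $c=0$. The terms of the sum have degree at most $-2$.

With $\vec A=\psi\nabla\phi+\chi\vec e_3$, both $\ell\oint\psi\rho^{-2}dt$ and $q\oint\chi\,dt$ are constant. The second is zero, as $q=0$ shows, and again $\chi$ has no logarithm. The first can be made zero by subtracting a monopole, for which it is a nonzero constant. Apply \eqref{multi} to $\chi$ and to the remainder of $\psi/\rho^2$. We find $\vec B=\vec B^\reg+\vec B^{\rm sing}$, where $\vec B^{\rm sing}$ is odd in $r$ and is a finite sum of terms of degree at most $-2$.

Now $\vec B^\reg-\vec B^{\rm sing}$ is also a branch of $\vec B$. By Proposition~\ref{hom}, both branches are $O(r^{-2})$ at the vertex, and their parts of degree $-2$ are monopoles. Hence
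\[
\vec B=\frac{g\vec x}{r^3}+\vec B^\reg .
\]
The same argument applies to $W$, whose part of degree $-2$ is even in $r$ on every branch. It shows that $W$ cannot contain the sum in \eqref{multi}.

We shall use the following observation twice.

\begin{Lemma}\label{mini}
If $G$ is holomorphic and $h^{-1}\oint rG\,dt=c_1+c_2/\ell$, then $c_2=0$ and $G$ is constant.
\end{Lemma}

\begin{proof}
By subtracting a constant from $G$, we may assume $c_1=0$. The terms of order $q^0h^0$ give $G|_{\sigma=0}=c/z$, with $c$ proportional to $c_2$. Relative to these terms, the coefficient of $q^2h$ is $-1/(4z_0^2)$ on the left, by \eqref{rec}, and $-1/(2z_0^2)$ on the right. So $c=c_2=0$. The terms of order $q^0$ then give $G=0$.
\end{proof}

Write
\[
\vec B^\reg=P\vec x+Q\vec e_3+b\,\vec e_3\times\vec x,\qquad Q=\rho^{-2}\,\vec x\cdot\nabla\psi^\reg,
\]
and expand $Q=\sum Q_k(z)\sigma^k$ and $b=\sum b_k(z)\sigma^k$.

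\subsection{$g\ne0$}

The monopole displaces the line by $\vec\xi=g\,r\,(\vec x_0\times\vec v)/h$. Since $H_g$ is superintegrable, its own contribution to \eqref{X2} is constant. The term quadratic in $\vec B^\reg$ vanishes. What remains is
\begin{equation}\label{cross}
\oint\Big(W-\frac{g^2}{2r^2}\Big)dt=\frac gh\oint r\,\vec x_0\cdot\vec B^\reg\,dt+\mathrm{const},\qquad \vec x_0\cdot\vec B^\reg=hP+z_0Q-\ell tb .
\end{equation}
The part odd in $\ell$ vanishes at $q=0$, so $\oint rtb\,dt=0$. The coefficient of $q$ then gives $\partial_zb=0$.

For the even part, let $F_k(z)$ be the coefficient of $r^{2k-1}$ in $W-grP$. By \eqref{rec}, the coefficients of $h^k$ and $q^2h^{k+1}$ give
\[
F_k=g\,\frac{2k+1}{2k+2}\,zQ_k+\mathrm{const}\cdot\delta_{k0},\qquad F_k''=g\,\frac{2k+1}{2k+4}\,zQ_k'' .
\]
Hence $zQ_k''+(2k+4)Q_k'=0$, so $Q_k$ is a combination of $1$ and $z^{-2k-3}$. Therefore $\psi^\reg$ is the sum of a function $\rho^2\beta(\sigma)$ and of homogeneous functions of degrees $-1$ and $0$. By Proposition~\ref{hom}, the first of these homogeneous functions vanishes. The second describes a monopole that is holomorphic on the cone, so it is constant.

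No sphere is a singular surface. The algebraic functions $\beta(\sigma)$ and $b(\sigma)$ are therefore polynomials. The bound at infinity gives $\beta=\Omega$, a constant, and $b=0$.

Now \eqref{cross} says that $W-g^2/(2r^2)-\Omega gz/r$ has constant integrals. By \eqref{multi},
\[
H=H_g-\frac\alpha r+\Omega\kappa+\hat W,
\]
with $\hat W$ holomorphic. We treat $\hat W$ as a perturbation of the motion in the meridian plane, at fixed $H$ and $\kappa$. The unperturbed motion is that of system (d) at energy $E'=H-\Omega\kappa$. Its action depends only on $E'$ and equals
\[
\mathrm{const}+\alpha I_0(2E')^{-1/2}+\mathrm{const}\cdot(2E')^{-1}+\cdots,\qquad I_0=I(-\tfrac12,0)\ne0 .
\]
Since $\kappa=\ell/\e+O(1)$, formula \eqref{var} shows that the coefficient of $\e^2$ in the full action is
\[
\ell\Big(\alpha\Omega I_0-\frac gh\oint r\,\partial_z\hat W\,dt\Big)+\mathrm{const}.
\]
By Lemma~\ref{mini}, $\partial_z\hat W=\lambda:=2\alpha\Omega/g$. As above, the remaining function of $\sigma$ is a polynomial, and the bound at infinity gives $\hat W=\lambda z+\frac12\omega^2r^2$. Up to a constant,
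\[
W_0=\frac{g^2}{2z^2}-\frac\alpha z+\lambda z+\frac12\omega^2z^2 .
\]

Suppose $\alpha\ne0$. The expansion of $z$ at the pole $z=0$ of $W_0$ contains the exponent $-1$. By Lemma~\ref{oneD}(iii), some period depends on $E$. If $\omega\neq0$ or $\lambda\neq0$, the residues of $dt$ do not depend on $E$, which contradicts Proposition~\ref{time}. So $\omega=\lambda=\Omega=0$, and we have system (d).

Suppose $\alpha=0$. Then $\lambda=0$. Unless $\omega=\Omega=0$, which is again (d), the homogeneous limit at infinity is linear. Its orbits are algebraic only if $\omega\ne0$ and $\Omega/\omega\in\Q$. This is system (e).

\subsection{$g=0$}

Here \eqref{X2} and \eqref{multi} give $W=W^\reg-\alpha/r$, and $\alpha\ne0$ because the cone is singular. We treat $-\alpha/r$ as a perturbation of the holomorphic system, whose orbit is $\vec x_0+t\vec v+\vec\eta(t)$. By \eqref{var}, the action is $\e\alpha\oint dt/r$ along that orbit, up to a constant multiple of $\e^3$ and terms $O(\e^4)$.

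On the line we have $\vec x/r^3=\frac{d^2}{dt^2}(r\vec x_0/h)-\frac d{dt}(\vec v/r)$. Integration by parts shows that the part of $\oint dt/r$ linear in $\vec\eta$ is
\[
-\frac1h\oint r\,\vec x_0\cdot\ddot{\vec\eta}\,dt-\oint\frac{\vec v\cdot\dot{\vec\eta}}r\,dt .
\]
At first order $\ddot{\vec\eta}=\e\vec B\times\vec v$ and $\vec v\cdot\dot{\vec\eta}=0$. Hence
\[
\frac1h\oint r\big(\ell Q+(z_0t-qh)b\big)dt=\mathrm{const}.
\]
Lemma~\ref{mini} gives $Q=0$. By \eqref{rec}, the coefficient of $q$ gives $zb_k'+(2k+4)b_k=0$. So $\vec B$ consists of homogeneous parts of degrees $-2$ and $-3$, and is holomorphic on the cone. By Proposition~\ref{hom}, $\vec B=0$.

Now $\ddot{\vec\eta}=-\e^2\nabla W^\reg$ and $\vec v\cdot\dot{\vec\eta}=-\e^2W^\reg$. Therefore
\[
\oint\Big(W^\reg+2\sigma\,\partial_\sigma W^\reg+\frac{z_0\sigma}h\,\partial_zW^\reg\Big)\frac{dt}r=\mathrm{const}.
\]
Put $q=0$ and $W^\reg=\sum W_k(z)\sigma^k$. We get $zW_k'+(2k+2)W_k=\mathrm{const}\cdot\delta_{k0}$. So, up to a constant, $W^\reg$ is homogeneous of degree $-2$. By Proposition~\ref{hom} it equals $c/z^2$, and we have system (c).

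\section{Maximal superintegrability in Case II}\label{caseII}

For generic $z$, the fields have no singularity at any finite value of $\rho^2$. Being algebraic, they are polynomials in $\rho^2$. Write $b=\sum_{j\ge1}b_j(z)\rho^{2j-2}$.

Apply the third component of the first condition \eqref{X1} to the lines $\rho=k(z-z_1)$ that meet the axis. Comparing powers of $k$ and $z_1$, we see that each form $b_j\,dz$ has no periods. So it has an algebraic primitive $\gamma_j$. In the gauge $A_3=0$,
\[
H=\tfrac12p_3^2+K+\sum_{j\ge1}\rho^{2j-2}(\beta_jl_3+\gamma_jD)+\sum_{m\ge0}\rho^{2m}V_m,
\]
where $K=\frac12(p_1^2+p_2^2)$, $D=x_1p_1+x_2p_2$, and $\beta_j,\gamma_j,V_m$ are algebraic functions of $z$.

Call a point over $z=\infty$ an \emph{end}. Fix one end, and choose the $\gamma_j$ with $j\ge2$ to vanish there. By Proposition~\ref{hom}, the functions $\beta_j,\gamma_j,V_j$ are $O(z^{2-2j})$ at this end.

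Let $j\geq1$ and $m$ be the largest indices that occur, with $j=1$ if $\vec A=0$. Take
\[
x_1,x_2\sim\e^{-1},\qquad p_1,p_2\sim\e^{-\max(2j,m)},\qquad t\sim\e^{\max(4j-1,\,2m)/2}.
\]
The transverse variables are frozen. The coordinate $z$ moves in the potential
\[
U=\rho^{2j-2}(\beta_jl_3+\gamma_jD)\quad\text{if }m<2j,\qquad U=\rho^{2m}V_m\quad\text{if }m\ge2j .
\]
To leading order $\dot x_i=p_i$ for $i=1,2$, and $x_1\dot p_1+x_2\dot p_2$ is a nonzero multiple of $U$. So $\oint dt=\oint U\,dt=0$ on all loops, and hence all actions of $U$ vanish.

By Lemma~\ref{oneD}(i), a nonconstant $U$ cannot approach a finite limit at an end faster than $z^{-2/3}$. If $j\ge2$ or $m\ge2$, then $U$ is nonzero and $O(z^{-2})$, which is impossible. Therefore
\begin{equation}\label{quad}
H=\tfrac12p_3^2+K+\beta(z)l_3+\gamma(z)D+V_1(z)\rho^2+V_0(z),
\end{equation}
and $\beta,\gamma,V_1$ are bounded at every end. Moreover, if $\gamma$ is not constant, then $\beta l_3+\gamma D$ has no critical point for generic $l_3$ and $D$. This forces
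\begin{equation}\label{prop}
\beta=\beta_0+\beta_1\gamma
\end{equation}
with constants $\beta_0$ and $\beta_1$. We also need the following lemma, proved in Appendix~\ref{appD}.

\begin{Lemma}\label{EF}
Let $F(z)$ be algebraic, nonconstant and bounded at every end, and let $n=1$ or $2$. If the generic solution of $\ddot z=-t^nF'(z)$ is algebraic, then $n=1$ and $F=F_\infty+F_0(z-z_0)^{-2/3}$.
\end{Lemma}

\subsection{$\gamma$ constant}

A gauge transformation makes $\gamma=0$. Take $l_3$ fixed, $\rho\sim\e^{-1}$, $p_\rho\sim\e^{-2}$ and $t\sim\e$. The limit is $\ddot\rho=0$, $\ddot z=-\rho^2V_1'(z)$. By Lemma~\ref{EF}, $V_1$ is a constant $\frac12\omega^2$.

The coordinate $z$ now moves in the potential $l_3\beta+V_0$, with energy $h$. Also $x_1+ix_2=e^{i\int\beta dt}\zeta(t)$, where $\ddot\zeta=-\omega^2\zeta$. On a generic orbit $\rho^2$ and $e^{i\phi}$ are algebraic in $z$. Hence so are $e^{i\omega t}$ (or $t$, if $\omega=0$) and $e^{i\int\beta dt}$. It follows that $\oint dt$ and $\oint\beta\,dt$ are independent of $h$ and $l_3$.

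Suppose that $\beta$ is not constant. The point $z$ is critical for $l_3=-V_0'/\beta'$. If this value depends on $z$, the generic critical point is nondegenerate. For a small loop around it, the ratio of the two integrals tends to $\beta(z)$. So $\beta$ is constant, a contradiction.

If the value is a constant $l_0$, the potential is $(l_3-l_0)\beta$ up to a constant. Scaling $h$ and $l_3-l_0$ together shows that all the integrals $\oint\beta\,dt$ vanish. But $i\beta\,dt$ is the logarithmic differential of an algebraic function. Having no residues, it is zero, again a contradiction.

So $\beta=\Omega$ is constant. If $V=V_0$ is constant, the particle is free by Proposition~\ref{sing}. Otherwise, by the algebraicity just noted, either $\omega=\Omega=0$ and all periods of $V$ vanish, or $\omega\neq0$, $\Omega/\omega\in\Q$ and all periods are constant.

Apply Lemma~\ref{oneD} at each finite value $V=e$. Every branch of $z(V)$ is holomorphic there up to finitely many terms $(V-e)^{1/2-k}$ with $k\ge0$, and $k\ge1$ if $\omega=0$. So any two branches differ by a linear combination of such terms, and the average of all branches is a polynomial $R$. Thus
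\[
z=R(V)+\sum_{j,k}c_{jk}(V-e_j)^{1/2-k}.
\]
For $\omega=0$ this is system (b).

For $\omega\ne0$, write the terms with $k=0$ as $\omega^{-1}\sum n_jw_j$, where $w_j=\sqrt{2(V-e_j)}$. They contribute $\sum n_j\log(p_3+iw_j)$ to $i\omega t$. The other terms contribute an algebraic function. Since $e^{i\omega t}$ is algebraic, that function is constant, so the other terms reduce to a constant. Also all the residues $\sum\pm n_j$ are rational, so $n_j\in\Q$. This is system (a).

\subsection{$\gamma$ not constant}\label{tor}

Take $l_3$ fixed, $\rho\sim\e^{-1}$, $p_\rho\sim\e^{-3}$ and $t\sim\e^2$. The limit is $\ddot\rho=0$, $\ddot z=-\rho\dot\rho\,\gamma'(z)$. By Lemma~\ref{EF}, after a translation,
\[
\gamma=\gamma_\infty+\gamma_0z^{-2/3},\qquad\gamma_0\ne0 .
\]
The constant $\beta_1$ in \eqref{prop} is real, because it equals $\beta'/\gamma'$ on the original domain.

Put $\tilde D=D+\beta_1l_3$. Its time derivative is $2K-2V_1\rho^2$, where $K=(D^2+l_3^2)/(2\rho^2)$. Take $\rho\sim\e^{-4}$, $\tilde D\sim\e^{-8}$, $l_3\sim\e^{-9}$ and $t\sim\e^4$. Then $\rho$ and $\tilde D$ are frozen, and $\tilde D$ drifts at the nonzero rate $(1+\beta_1^2)l_3^2/\rho^2$. By Corollary~\ref{trap}, $\tilde D\gamma+\rho^2V_1$ has no critical point. So $V_1$ is an affine function of $\gamma$.

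A gauge transformation $p_i\to p_i-\mu x_i$, $i=1,2$, shifts $\gamma$ by a constant and makes $V_1$ constant. Thus
\[
H=\tfrac12p_3^2+J+\gamma_0z^{-2/3}\tilde D+V_0(z),\qquad J=K+V_1\rho^2+\gamma_\infty D+\beta_\infty l_3,
\]
with constants $V_1,\gamma_\infty,\beta_\infty$.

As in Section~\ref{new}, put $s=z^{2/3}$, and let a prime now denote $d/d\tau=s\,d/dt$. With $P(s)=sV_0$ and $y=H-J$, the equations are
\begin{gather*}
s''=\tfrac49\big(y-\partial_sP\big),\qquad y'=2\gamma_0\big(K-V_1\rho^2\big),\\
(\rho^2)'=2sD+2(\gamma_0+\gamma_\infty s)\rho^2,\qquad \gamma_0\tilde D=sy-P-\tfrac98s'^2 .
\end{gather*}
We use $s,s',y,\rho^2,l_3$ as coordinates and show that $P$ is a polynomial. Let $s_1$ be any finite value, possibly $0$.

Suppose that $\partial_sP$ has a pole of order $a$ at $s_1$. Take $s-s_1\sim\e$, take $y,\rho^2,l_3\sim\e^{-a}$, and take $\tau\sim\e^{(1+a)/2}$. Then $y,\rho^2,l_3$ and $K$ are frozen, and $y$ has a nonzero constant drift. The limit force $y-c(s-s_1)^{-a}$ has a zero, contrary to Corollary~\ref{trap}.

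Suppose next that $P$ has a least non-integer exponent $\nu>1$ at $s_1$. Take $y,\rho^2,l_3\sim\e^{-2}$ and $\tau\sim\e$. The limit orbits are $s-s_1=h+\frac29y\tau^2$. The system with $P=0$ is holomorphic inside the figure-eight. By \eqref{var}, the leading term of the action is therefore $-\oint P\,d\tau$. For small $h$ this behaves like a nonzero multiple of $y^{-1/2}h^{\nu+1/2}$. We can vary $h$ at fixed $y$ and $H$ by adjusting $\rho^2$, which contradicts \eqref{SH}.

Hence $P$ is a polynomial. Since $\gamma_0\ne0$, the homogeneous limit at infinity has degree $e\ge\frac23$. By Proposition~\ref{hom}, $V_0$ has degree exactly $e$, and $2/e\in\mathbb Z$. So $P$ has degree $4$ or $2$.

Let $\deg P=4$. The residues of $dt$ on the axis are independent of $E$, so by Proposition~\ref{time} the periods are too. Suppose that $V_0$ contains a term $z^\nu$ with $\nu\in\{\frac43,\frac23,-\frac23\}$. The largest such $\nu$ produces the exponent $(\nu-1)/2$ in the expansion of $z(V_0)$ at infinity, which Lemma~\ref{oneD}(iii) forbids. So, up to a constant, $V_0$ is a multiple of $z^2$. But then the homogeneous limit at the origin has degree $\frac23$ and vanishes on the axis, contrary to Proposition~\ref{hom}.

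So $\deg P=2$ and $e=\frac23$. Hence $\vec B$ tends to zero at infinity, and $W=V_0+\big(V_1-\frac12\gamma^2-\frac12\beta^2\big)\rho^2$ has no terms of degree $2$ or $\frac43$. This gives $\beta_\infty=\gamma_\infty=V_1=0$, and
\[
H=\tfrac12\vec p^{\,2}+z^{-2/3}\big(\gamma_0(D+\beta_1l_3)+c\big)-\tfrac98\lambda^2z^{2/3},\qquad\lambda\ne0 .
\]
Now $p_1\pm ip_2$ are proportional to $e^{\gamma_0(-1\pm i\beta_1)\tau}$. They are algebraically dependent on a generic orbit and $\beta_1$ is real, so $\beta_1=0$. By \eqref{lin}, $s$ is algebraic in $e^{\gamma_0\tau}$ only if $\lambda/\gamma_0$ is rational and the resonance $\lambda=\pm2\gamma_0$ is absent. This is system (f), and the proof of Theorem~\ref{main} is complete.

\section{Conclusions}\label{concl}

We have found all axially symmetric maximally superintegrable systems, with no restriction on the order of the integrals. Those with nonzero magnetic field are listed below in gauge invariant form. The parameters are subject to the conditions of Theorem~\ref{main}.
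\begin{description}
\item[(a)] $\vec B=2\Omega\vec e_3$, \quad $W=\frac12(\omega^2-\Omega^2)\rho^2+V(z)$.
\item[(d)] $\vec B=g\vec x/r^3$, \quad $W=g^2/(2r^2)-\alpha/r$.
\item[(e)] $\vec B=g\vec x/r^3+2\Omega\vec e_3$, \quad $W=g^2/(2r^2)+\Omega gz/r+\frac12\omega^2r^2-\frac12\Omega^2\rho^2$.
\item[(f)] $\vec B=\frac23\gamma z^{-5/3}(x_2,-x_1,0)$, \quad $W=cz^{-2/3}-\frac98\lambda^2z^{2/3}-\frac12\gamma^2\rho^2z^{-4/3}$.
\end{description}

By \eqref{lin}, a periodic trajectory of (f) has $p_1=p_2=0$. We therefore obtain a theorem of Bertrand type. \emph{If an axially symmetric maximally superintegrable system has an open set of periodic trajectories, then its magnetic field is the sum of a uniform field and a single monopole.}

The theorem covers every system that separates in cylindrical, spherical, rotational parabolic or spheroidal coordinates with $\phi$ ignorable. The case $\Omega=\pm\omega$ of (a) gives all the potentials to which the reduction in \cite[Section~3]{MS20} applies.

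Two problems are left open. The first is minimal superintegrability, where generic orbits need not be algebraic. The second is the classification without an axis of symmetry. Proposition~\ref{pnew} shows that the latter includes systems that no search based on separation of variables can find.

\appendix

\section{Proof of Proposition \ref{alg}}\label{appA}

Shrink the domain to a solid torus on which $\psi$ is single valued. Let $\mathcal M$ be the field of fractions of the complex valued analytic functions on it. Let $\mathcal A\subset\mathcal M[\vec v]$ be the algebra of polynomial integrals, and let $X$ be the vector field \eqref{H}.

The leading part of an element of $\mathcal A$ is a polynomial in $\vec v$ and $\vec x\times\vec v$. So the integrals of order at most $N$ form a space of dimension $O(N^5)$, and any six integrals are algebraically dependent. Rotations act on these finite-dimensional spaces. Hence $\mathcal A$ is spanned by \emph{weight vectors}, that is, by integrals proportional to some $e^{im\phi}$.

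Let $\delta$ be a derivation of $\mathcal M$ that vanishes on $\C(\vec x)$, and put $\delta\vec v=0$. It suffices to prove that $\delta\mathcal A=0$. Indeed, the coefficients of all integrals are then algebraic, including $W$ and $\psi$. So is $\vec B$, because five independent integrals determine $X$.

There is a vector field
\[
Z=\vec a\cdot\partial_{\vec x}+\vec c\cdot\partial_{\vec v}
\]
with coefficients in $\mathcal M(\vec v)$ that agrees with $\delta$ on five independent integrals. It is unique modulo $X$. By algebraic dependence, it agrees with $\delta$ on the whole field of fractions of $\mathcal A$.

\medskip\noindent\textbf{Growth.} Ziglin's procedure gives five integrals with independent leading parts. Since $\delta$ annihilates these parts, we can choose $Z$ so that $\vec a$ has degree at most $-1$ in $\vec v$ and $\vec c$ has degree at most $0$.

\medskip\noindent\textbf{Absence of poles.} We claim that, modulo $X$, the field $Z$ is regular along every hypersurface $\Sigma=\{f=0\}$ with $f\in\mathcal M[\vec v]$ irreducible.

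Take five independent weight vectors $F_i$, and write $dF_1\wedge\dots\wedge dF_5=J\,\iota_X(d^3x\,d^3v)$. Then $J$ is a polynomial. It is an integral because $X$ preserves volume, and it is a weight vector. If $f$ does not divide $J$, the claim follows from Cramer's rule. Otherwise $\Sigma$ is invariant under the flow and under rotations. The rotation invariant integral $u=J\bar J$ vanishes on $\Sigma$ to some order $k>0$.

Consider the rotation invariant rational integrals that are regular along $\Sigma$. We show that their restrictions to $\Sigma$ have functional rank three. Suppose that the rank is at most two. Then it is already attained on a generic fibre $\Sigma_{\vec x}$, which is an algebraic surface in $\vec v$-space.
\begin{itemize}
\item This is clear if $H$ and $\kappa$ are independent on $\Sigma_{\vec x}$.
\item Otherwise $\Sigma_{\vec x}$ is a union of circles on which $H$ and $\kappa$ are constant. If some integral varies along the circles, the rank on $\Sigma_{\vec x}$ is two.
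\item If none does, each restriction is a function of $\vec x$ and of one of $H$, $\kappa$. It is conserved, and the velocities on a circle point in all meridian directions. So it does not depend on $\vec x$, and both ranks are one.
\end{itemize}
Thus $\Sigma$ has locally the same image as one algebraic fibre. Any three restrictions therefore satisfy a polynomial relation.

The invariant rational integrals have rank four on phase space. Choose invariant integrals $G_1,G_2,G_3$ of order zero along $\Sigma$ such that $u,G_1,G_2,G_3$ are independent. Let $R(G_1,G_2,G_3)$ be a relation of minimal degree on $\Sigma$, vanishing there to order $k'$. Replace a suitable $G_i$ by $R^k/u^{k'}$. This lowers the order of $d\log u\wedge dG_1\wedge dG_2\wedge dG_3$ along $\Sigma$. The step can be repeated indefinitely, while that order is at least $-1$. This contradiction shows that the rank is three.

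So we may take $G_1,G_2,G_3$ independent on $\Sigma$. Some $F_i$ has nonzero weight. Dividing $F_i^k$ by a power of $u$ gives $G_4$ of order zero, which depends on $\phi$. Then $u^{1/k},G_1,\dots,G_4$ are local coordinates on the space of orbits near a generic point of $\Sigma$. The derivation $\delta$ takes each of them to a regular function. This proves the claim.

\medskip\noindent\textbf{Conclusion.} The vector $\vec v\times\vec a$ has no poles and has degree at most zero, so it is independent of $\vec v$. Being orthogonal to $\vec v$, it vanishes. Subtracting a multiple of $X$, we may assume $\vec a=0$. Then $\vec c$ has no poles and has degree at most zero, so it is independent of $\vec v$. Finally $\vec c\cdot\vec v=ZH=\delta W$ is independent of $\vec v$, so $\vec c=0$. Hence $\delta\mathcal A=0$. \qed

\section{Proof of Proposition \ref{time}}\label{appB}

Let $\mathcal K$ be the field generated by $\vec x$, $\vec B$ and $W$. The function field of the level $H=E$ is $\mathcal L=\mathcal K(v_1+iv_2,\,v_3)$, a purely transcendental extension of $\mathcal K$. We first construct a closed rational one-form on this level that restricts to $dt$ on the orbits. This is an elementary case of the invariant cycle theorem \cite{Del}.

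Let $y_1,\dots,y_4\in\mathcal L$ be independent integrals. Let $\theta$ be a rational one-form with $\theta(X)=1$. Then $\iota_Xd\theta=\sum a_i\,dy_i$ with $a_i\in\mathcal L$. Up to sign, $\oint a_i\,dt$ is the derivative of a period with respect to $y_i$, which vanishes by \eqref{SH}. So $a_i\,dt$ is exact on the generic orbit, that is, $a_i=X(R_i)$ with $R_i\in\mathcal L$.

The form $\theta'=\theta-\sum R_i\,dy_i$ satisfies $\iota_Xd\theta'=0$. Hence $d\theta'$ is pulled back from the variety of orbits. Restrict $\theta'$ to a subvariety that meets the generic orbit in finitely many points, and average over these points. This gives a rational form $\theta''$ on the variety of orbits with $d\theta''=d\theta'$. Then $\eta=\theta'-\theta''$ is closed, and $\eta(X)=1$.

The residues of a closed form are constant. Partial fractions in the two generators of $\mathcal L$ over $\mathcal K$ therefore give
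\[
\eta=dR+\sum c_j\,d\log f_j+\eta_1,
\]
where $R,f_j\in\mathcal L$, $c_j\in\C$, and $\eta_1$ is a closed form over $\mathcal K$.

Now degenerate to the axis by taking $x_1,x_2,v_1,v_2\sim\e$. By Lemma~\ref{deg}, a generic limit orbit is an algebraic curve $\Gamma'$. It covers the curve $\Gamma=\{\frac12p^2+W_0=E\}$. On a loop of $\Gamma'$, the period $\oint dt$ is the limit of $\oint\eta$ over the deformed loops.

In this limit $dR$ contributes nothing, and each $f_j$ may be replaced by its leading coefficient in $\e$. The form $\eta_1$ may be replaced by its coefficient of $\e^0$. By hypothesis, that coefficient is a closed rational form in $z^{1/N}$ and the rescaled $x_1,x_2$. So it too is an exact form plus a combination of logarithmic differentials.

Thus on $\Gamma'$ the form $dt$ has the same periods as some form $\sum\tilde c_j\,d\log\tilde f_j$, and hence also the same residues. Express the $\tilde c_j$ in a basis over $\Q$ that extends a basis of the span of the residues. The functions attached to the additional basis elements have no zeros or poles, so they are constant. The periods therefore lie in $2\pi i$ times the rational span of the residues. Every loop on $\Gamma$ has a multiple that lifts to $\Gamma'$, so the same holds on $\Gamma$. \qed

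\section{Homogeneous systems of degree $-2$}\label{appC}

Apply the second condition \eqref{X1} to a large circle in the $t$-plane. It gives $\vec B(\vec v)\times\vec v=0$, so $\vec B$ is radial. In spherical coordinates,
\[
H=\tfrac12p_r^2+\frac h{r^2},\qquad h=\tfrac12p_\theta^2+U,\qquad U=\frac{(\kappa+\psi(\theta))^2}{2\sin^2\theta}+f(\theta).
\]
Let $d\tau=dt/r^2$. The logarithmic differential of $(rp_r-i\sqrt{2h})/(rp_r+i\sqrt{2h})$ is $2i\sqrt{2h}\,d\tau$. This function and $e^{i\phi}$ are algebraic on generic orbits. So on every loop of the $\theta$-motion, $\sqrt{2h}\oint d\tau$ and $\oint d\phi$ lie in $\pi\Q$ and are constant. Hence
\begin{equation}\label{Slin}
\frac1{2\pi}\oint p_\theta\,d\theta=a\sqrt{2h}+a'\kappa+a''
\end{equation}
with constants $a,a',a''$. In particular, all critical points of $U$ are nondegenerate. Otherwise some period would behave like $(h-h_c)^{-\delta}$ with $0<\delta<\frac12$.

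The equation $\partial_\theta U=0$ is quadratic in $\kappa$. Suppose that both of its roots $\kappa_1,\kappa_2$ are independent of $\theta$. Then
\[
U=\frac{(\kappa-\kappa_1)(\kappa-\kappa_2)}{2\sin^2\theta}+c_1\kappa+c_0 .
\]
The left side of \eqref{Slin} is $\sqrt{2(h-c_1\kappa-c_0)}-\sqrt{(\kappa-\kappa_1)(\kappa-\kappa_2)}$. This forces $c_0=c_1=0$ and $\kappa_1=\kappa_2$, which is the free particle.

Otherwise there is a nonconstant root $\kappa=k(\theta)$. The action of a small loop around the critical point vanishes at the critical value, and its period does not. So the right side of \eqref{Slin} is $a(\sqrt{2h}-M)$, where $a\ne0$ and $M=m\kappa+n\neq0$. The critical value is $M^2/2$.

Differentiating along $\kappa=k(\theta)$ shows that the quadratic polynomial $2U-M^2$ in $\kappa$ has a double root there. Thus
\[
2U=M^2+w^2,\qquad w=p(\theta)\big(\kappa-k(\theta)\big),\qquad p^2=\sin^{-2}\theta-m^2 .
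\]
Use $w$ as the variable of integration in \eqref{Slin}, and expand to second order in $2h-M^2$. At $w=0$ we get
\[
\frac{d\theta}{dw}=\frac aM,\qquad \frac{d^3\theta}{dw^3}=-\frac{2a}{M^3}.
\]
Let primes denote $\theta$-derivatives. Put $\lambda=m/a$ and $y=(mk+n)/a$. The first condition reads $-pk'=y$, so $y'=-\lambda y/p$. At $\kappa=k$ it follows that
\[
w'=y,\qquad w''=\frac{y(p'-\lambda)}p,\qquad w'''=y\Big(\frac{2p''}p+\frac{\lambda^2-p'^2}{p^2}\Big).
\]
Since $d^3\theta/dw^3=(3w''^2-w'w''')/w'^5$, the second condition becomes
\begin{equation}\label{bert}
2p'^2-pp''-3\lambda p'+\lambda^2+\frac{p^2}{a^2}=0 .
\end{equation}

If $m=0$, then \eqref{bert} gives $a^2=1$. So $k=\pm n\cos\theta+\mathrm{const}$, and $H=H_g$ with $g=\pm n$.

If $m\ne0$, every term of \eqref{bert} other than $3\lambda p'$ is rational in $\cos\theta$. So $p'$ is rational in $\cos\theta$ too, which requires $m^2=1$. Choose signs so that $m=1$ and $p=\cot\theta$, and shift $\kappa$ so that $n=0$. Then \eqref{bert} reduces to $(\lambda+1)(\lambda+2)=0$, and $k=C\cos^\lambda\theta$. For $\lambda=-1$ and $\lambda=-2$ respectively,
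\[
2U=\frac{(\kappa-C\cos\theta)^2}{\sin^2\theta}+C^2,\qquad 2U=\frac{(\kappa-C)^2}{\sin^2\theta}+\frac{C^2}{\cos^2\theta}.
\]
These are $H_g$ and the potential $c/z^2$. \qed

\section{Proof of Lemma \ref{EF}}\label{appD}

Put $t=\e^{-2}y$ and measure time in units of $\e^n$. In the limit $y$ is frozen and has constant drift, and $z$ moves in the potential $y^nF$. The drift of the energy of this motion is proportional to $F$. So $\oint dt=\oint F\,dt=0$, and Lemma~\ref{oneD}(i) applies to $F$.

At a point of the Riemann surface, let $\nu$ be the leading nonzero exponent of $F$. It is taken with respect to $z-z_1$ at a finite point, and with respect to $z$ at an end. Since $F$ is bounded at the ends,
\[
\nu\in\Big\{1,\frac12,\frac13,\dots\Big\}\cup\Big\{-\frac23,-\frac25,-\frac27,\dots\Big\},
\]
and $\nu<0$ at every end.

Rescaling at that point degenerates the equation to $\ddot z=c\,t^nz^{\nu-1}$ with $c\neq0$. If $\nu\ne1$, this has a solution $z=Ct^\beta$ with $\beta=(n+2)/(2-\nu)>1$. Linearization around it is a further degeneration. It gives
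\[
t^2\ddot\eta=(\nu-1)\beta(\beta-1)\eta .
\]
The solutions must be algebraic, so the characteristic exponents are real. This means
\[
4(1-\nu)(n+2)(n+\nu)\le(2-\nu)^2 .
\]
For $n=2$ this reads $17\nu^2+12\nu-28\ge0$, which fails for all our values $\nu\ne1$. Ends exist, so $n=1$. For $n=1$ it reads $13\nu^2-4\nu-8\ge0$, which leaves only $\nu=-\frac23$.

Consider the algebraic function $Y=(dz/dF)^{-2/5}$ of $F$. By Lemma~\ref{oneD}(i), it behaves as follows.
\begin{itemize}
\item At a point with $\nu=1$, it is holomorphic and nonzero.
\item At an end, $z$ is $c(F-e)^{-3/2}$ plus a holomorphic function, so $Y=c'(F-e)(1+o(1))$.
\item At a pole of $F$, it grows linearly in $F$.
\end{itemize}
Thus $dY/dF$ is a bounded algebraic function, and hence a constant. Integration gives $z-z_0=c(F-F_\infty)^{-3/2}$. \qed

\end{document}
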